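\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fq}{\mathbb{F}_q}

\begin{document}

\title{Distributing Entanglement with Separable States at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate at which entanglement can be distributed by a carrier that is separable from both laboratories. One separable system of dimension $d$ delivers a maximally entangled state of Schmidt rank $K$ with probability at least $1-4K/d$. For large $d$ the rate thus tends to one ebit per transmitted qubit, three times the best earlier value and as much as an entangled carrier achieves. If the receiver cannot send classical messages, the optimal rate tends to exactly one half, and it is reached by a deterministic protocol that also transmits unknown quantum states. Gaussian states cannot match either result: a separable Gaussian mode distributes at most $\log_2 3$ ebits, and nothing distillable without feedback.
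\end{abstract}
\maketitle

Entanglement between distant parties is the resource behind teleportation \cite{Bennett93} and entanglement-based cryptography \cite{Ekert91}. Since local operations and classical communication (LOCC) do not produce it, some quantum system has to travel from one party to the other. The usual choice is one half of a maximally entangled pair. A carrier of dimension $d$ then supplies $\log d$ ebits, and no strategy supplies more (logarithms are to base 2).

Cubitt, Verstraete, D\"ur, and Cirac discovered that the carrier need not be entangled with anything \cite{Cubitt03}. Mi\v{s}ta and Korolkova found a version of the effect for Gaussian states of light \cite{Mista08,Mista09}. Peuntinger {\it et al.} realized it and certified the output entanglement by a product of variances of $0.69$, against a separability threshold of 1 \cite{Peuntinger13}. Two other experiments appeared at the same time \cite{Vollmer13,Fedrizzi13}. The entanglement gained is bounded by the discord of the carrier \cite{Streltsov12,Chuan12}. Further work has examined the usable resource states \cite{Park10,Kay12,Streltsov14}, higher dimensions and more parties \cite{Karimipour15,Laneve22}, noise \cite{Bordbar17}, and photonic architectures \cite{Campbell24}.

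In all these schemes, however, the yield is small. The qubit protocol of Ref.~\cite{Cubitt03} gives one ebit with probability $1/3$. Its $d$-level extension \cite{Karimipour15} succeeds with probability $1/(2d-1)$, so that its yield vanishes for large $d$. The logarithmic negativity of the Gaussian protocol \cite{Mista09} saturates at $\log3$ even for infinite squeezing. To our knowledge, no rate above $1/3$ ebit per transmitted qubit has been reported, nor any protocol whose output can be distilled without messages from the receiver.

In this Letter, we find the optimal rates with and without such messages. A sender Alice holds a system $A$ and the carrier $C$, and a receiver Bob holds a system $B$. We call their state $\hat\rho_{ABC}$ {\it admissible} if it is separable across both the $B|AC$ and the $C|AB$ splitting. The first condition says that the laboratories share no entanglement beforehand, and the second that none is sent. Let $E_{\leftrightarrow}(d)$ be the supremum of the distillable entanglement across $A|BC$ over admissible states with $\dim C=d$ and any finite dimensions of $A$ and $B$. Let $E_{\rightarrow}(d)$ be the same quantity when classical messages may go only from Alice to Bob. We prove that, for all $d\geq16$,
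\begin{align}
\log d-\log\log d-4&\leq E_{\leftrightarrow}(d)\leq\log d,\label{twoway}\\
\tfrac12\log d-\log\log d-2&\leq E_{\rightarrow}(d)\leq\tfrac12\log d.\label{oneway}
\end{align}
Per transmitted qubit, the optimal rates therefore tend to $1$ and $1/2$. Both limits are reached by explicit protocols that use a single, exactly separable carrier.

\paragraph*{Protocol.} The target is a maximally entangled state of Schmidt rank $K$, where $2\leq K\leq d$. Put $m=K-1$ and write $d-m+1=u+v$ with positive integers $u,v$ that differ by at most one. The carrier has a basis $\ket{x}$, $x=1,\ldots,d$, for instance the lowest $d$ Fock states of one mode. Systems $A$ and $B$ consist of $d$ qubits each, and $\ket{U}$ denotes the state in which exactly the qubits in the set $U$ are excited. Alice and Bob use the same gate,
\begin{equation}\label{gate}
\hat V\ket{U}\ket{x}=\ket{U\triangle\{x\}}\ket{x},
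\end{equation}
which flips the qubit addressed by the carrier. It takes the place of the two beam splitters of Ref.~\cite{Peuntinger13}. Throughout, $T$ stands for a set of $m$ elements.

The protocol has three steps. First, a distributor David draws a set $R$ of size $u+m$ and cube roots of unity $\omega_1,\ldots,\omega_d$, all uniformly and independently. With probability $1-w$, where $w=(m/v)/(1+m/u+m/v)$, he prepares the product state
\begin{equation}\label{initial}
\ket{R}_A\otimes\sum_{T\subset R}\omega_T\ket{T}_B\otimes\sum_{x\in R}\omega_x\ket{x}_C .
\end{equation}
Here $\omega_T=\prod_{z\in T}\omega_z$, and we omit normalization factors. With probability $w$ he instead prepares the basis state $\ket{(P\cup T)\setminus x}_A\ket{T}_B\ket{x}_C$, for uniformly random disjoint sets $P,T$ with $|P|=u-1$ and a uniformly random $x\in T$. As in the earlier protocols, his random choices are then discarded. The resulting state is fully separable.

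Second, Alice receives $A$ and $C$ and applies $\hat V$ to them. The state becomes (see Appendix~\ref{app:sep})
\begin{equation}\label{rho}
\hat\rho_{ABC}\propto\hat G+\hat N_1+\hat N_2,\quad
\hat G=\sum_{P,S}\ket{\Gamma_{P,S}}\bra{\Gamma_{P,S}},
\end{equation}
where the sum runs over disjoint sets with $|P|=u-1$ and $|S|=K$, and
\begin{equation}\label{Gamma}
\ket{\Gamma_{P,S}}=\sum_{x\in S}\ket{(P\cup S)\setminus x}_A\ket{S\setminus x}_B\ket{x}_C .
\end{equation}
The noise terms $\hat N_1$ and $\hat N_2$ are diagonal in the product basis and contain only states $\ket{T}_B\ket{x}_C$ with $x\in T$.

The point of the construction is that $\hat G$ can be produced in two ways. Alice's gate turns the state (\ref{initial}) into
\begin{equation}\label{alpha}
\ket{\alpha_R}=\sum_{T\subset R}\omega_T\ket{T}_B\otimes\sum_{x\in R}\omega_x\ket{R\setminus x}_A\ket{x}_C,
\end{equation}
and the mixture of these vectors is $\hat G+\hat N_1$. The mixture of the vectors
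\begin{equation}\label{beta}
\ket{\beta_P}=\!\!\sum_{T\cap P=\emptyset}\!\!\omega_T\ket{P\cup T}_A\ket{T}_B\otimes\sum_{x\notin P}\omega_x\ket{x}_C
\end{equation}
is $\hat G+\hat N_2$. The first family factorizes across $B|AC$ and the second across $C|AB$. Because each noise term is itself fully separable, the state (\ref{rho}) is admissible.

Third, Alice sends $C$ to Bob. He applies $\hat V$ to $B$ and $C$ and measures which qubits of $B$ are excited. The noise terms give a set of size $K-2$, which signals failure. The term $\hat G$ gives a set $S$ of size $K$, which Bob announces. Alice keeps the $K$ qubits in $S$ and discards the others. By Eq.~(\ref{Gamma}), the parties are left with the maximally entangled state
\begin{equation}\label{output}
\frac{1}{\sqrt K}\sum_{x\in S}\ket{S\setminus x}_{A}\ket{x}_C .
\end{equation}
Bob can move his half into a blank memory, which leaves the carrier unentangled at the end as well. The probability of success is (see Appendix~\ref{app:perf})
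\begin{equation}\label{ps}
p=\frac{1}{1+m/u+m/v}\geq1-\frac{4(K-1)}{d}.
\end{equation}

Thus a failure probability $\varepsilon$ costs only about $\log(4/\varepsilon)$ ebits out of $\log d$, however large $d$ is. The choice $K=\lceil d/\log d\rceil$ gives the lower bound in Eq.~(\ref{twoway}). For $K=d$ we recover the probabilities $1/3$ and $1/(2d-1)$ of Refs.~\cite{Cubitt03,Karimipour15}. The gain appears already at moderate size. For $d=64$ and $K=8$, Eq.~(\ref{ps}) gives a yield $p\log K\approx2.02$ ebits, which exceeds both $\log 3$ and the 2 ebits from six runs of the qubit protocol. For $d=1024$ and $K=64$ the yield is $4.75$ ebits, compared with $3.33$ from ten runs.

\paragraph*{Protocol without feedback.} Above, Alice has to be told the set $S$. We now remove this message. Let $\Fq$ be the field with $q$ elements and let $1\leq m=K-1<q$. System $A$ has a basis $\ket{a}$ and the carrier a basis $\ket{x,y}$, with $a,x,y\in\Fq$, so that $d=q^2$. A basis state $\ket{T,f|_T}$ of $B$ records a set $T\subset\Fq$ of size $m$ and the values of a function $f$ on it.

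David draws phases $\omega_z$, $z\in\Fq$, as before, and a uniformly random polynomial $f(t)$ of degree at most $m$. Let $f_m$ be its coefficient of $t^m$. He prepares $A$ in the state $\ket{-f_m}$, $B$ in the state $\sum_T\omega_T\ket{T,f|_T}$, and $C$ in the state $\sum_x\omega_x\ket{x,f(x)}$. Alice adds the first register of $C$ to $A$, which gives
\begin{equation}\label{alphaf}
\ket{\alpha_f}=\sum_{T}\omega_T\ket{T,f|_T}_B\otimes\sum_x\omega_x\ket{x-f_m}_A\ket{x,f(x)}_C .
\end{equation}
We denote the mixture of these vectors by $\hat\sigma_{ABC}$. In Appendix~\ref{app:sep} we show that it is also the uniform mixture of
\begin{align}
\ket{\beta_g}={}&\sum_{T}\omega_T\Big|-g_m-\sum_{z\in T}z\Big\rangle_A\ket{T,g|_T}_B\nonumber\\
&\otimes\sum_x\omega_x\ket{x,g(x)}_C,\label{betag}
\end{align}
where $g$ is a monic polynomial of degree $m+1$ and $g_m$ is its coefficient of $t^m$. Hence $\hat\sigma_{ABC}$ is admissible.

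After receiving $C$, Bob tests whether $x\notin T$, which holds with probability $1-m/q$. In that case he has $m+1$ points on the graph of $f$. As in Shamir's secret sharing \cite{Shamir79}, they determine $f$. Bob can therefore measure $f$ and $S=T\cup\{x\}$ without learning $x$, and then subtract $f_m$ from $x$. The state is now
\begin{equation}\label{output2}
\frac1{\sqrt K}\sum_{a\in S'}\ket{a}_A\ket{a}_{\rm Bob},\qquad S'=S-f_m ,
\end{equation}
where $S'$ is a uniformly random set of size $K$ known to Bob. The coherent information of $\hat\sigma_{ABC}$ then yields the lower bound in Eq.~(\ref{oneway}).

The scheme can also run deterministically, with no classical message after the preparation. David gives $f$ and the phases to Alice, who discards them after applying the isometry
\begin{equation}\label{encoding}
\ket{a}\rightarrow\omega_{a+f_m}\ket{a+f_m,f(a+f_m)}_C
\end{equation}
to an arbitrary input. The carrier is separable for every input, including one entangled with a reference system. For any $D$ dividing $q$, a simple code transmits a $D$-level system with entanglement fidelity (see Appendix~\ref{app:perf})
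\begin{equation}\label{fidelity}
F\geq1-2\sqrt{D/q}.
\end{equation}
A separable carrier of $2n$ qubits thus conveys $n-2s$ unknown qubits with an error of at most $2^{1-s}$.

\paragraph*{Limits.} The factor $1/2$ cannot be improved. We show in Appendix~\ref{app:upper} that the coherent information of every admissible state obeys
\begin{equation}\label{half}
I(A\rangle BC)\leq\tfrac12\log d ,
\end{equation}
and that this implies the upper bound in Eq.~(\ref{oneway}). With two-way communication, the discord bound \cite{Streltsov12,Chuan12} gives
\begin{equation}\label{harmonic}
E_{\leftrightarrow}(d)\leq\log e\sum_{k=2}^d\frac1k<\log d .
\end{equation}
A separable qubit therefore contributes less than $0.73$ ebit, and a unit rate requires carriers of growing dimension. If such a carrier is built from qubits, these are entangled with one another, although not with $A$ and $B$.

Gaussian states are far more restricted. In Appendix~\ref{app:gauss} we prove that an admissible Gaussian state with $n_C$ carrier modes, and any number of modes in $A$ and $B$, has logarithmic negativity
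\begin{equation}\label{ceiling}
E_N^{A|BC}\leq n_C\log3 .
\end{equation}
We also show that it has no distillable entanglement without feedback. The protocol of Ref.~\cite{Mista09} therefore already attains the largest Gaussian negativity as its squeezing grows. In contrast, Eq.~(\ref{twoway}) gives $\log\bar n-\log\log\bar n-O(1)$ ebits for one non-Gaussian mode with mean photon number $\bar n=(d-1)/2$.

\paragraph*{Discussion.} The first protocol can be understood from the sets in Eq.~(\ref{Gamma}). Alice's gate leaves a hole at position $x$ of her register. While the carrier travels, this hole cannot be told apart from the many other unexcited qubits, even with access to both $A$ and $B$. Once Bob announces $S$, it is the only element of $S$ that Alice lacks. The noise needed for separability is confined to the event $x\in T$. This event dominates when $K=d$, as in Refs.~\cite{Cubitt03,Karimipour15}, but it is rare when $K\ll d$. The use of random phases to make a state separable goes back to Ref.~\cite{Cubitt03}, and phase-averaged Dicke states have recently served to bound channel capacities \cite{Pirandola26}. What is new here is the matching of two different decompositions, Eqs.~(\ref{alpha})--(\ref{beta}) and (\ref{alphaf})--(\ref{betag}), on almost all of their weight.

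The result extends to noisy channels. Alice may encode $C$ in any quantum error-correcting code, since an operation on $C$ alone preserves admissibility. The reduced state of $C$ is maximally mixed, so a code with entanglement fidelity close to one nearly preserves the state (\ref{rho}). Separable carriers therefore distribute entanglement at every rate below the quantum capacity of the channel. For a pure-loss channel of transmissivity $\eta>1/2$ this capacity is $\log[\eta/(1-\eta)]$ \cite{Wolf07}. At high loss a Gaussian carrier does better and reaches $\log(1+\eta)$ (see Appendix~\ref{app:gauss}). Without an energy constraint, the optimal rate per mode $r(\eta)$ of separable carriers thus satisfies
\begin{equation}\label{loss}
\log\max\Big\{1+\eta,\frac{\eta}{1-\eta}\Big\}\leq r(\eta)\leq\log\frac1{1-\eta},
\end{equation}
where the right-hand side is the two-way capacity with unrestricted carriers \cite{Pirandola17}. The two sides differ by less than $0.7$ ebit for every $\eta$, and their ratio tends to one at both high and low loss.

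Our results are theoretical, and the protocols are demanding. The first needs $d$ qubits of memory in each laboratory, although repeating it at fixed $d$ gives any rate below one with resources linear in the number of ebits. We have not determined whether the $\log\log d$ terms are necessary, or whether the gap in Eq.~(\ref{loss}) can be closed. For a noiseless channel, the leading order is settled: a separable carrier is as good as an entangled one if the receiver may answer, and half as good if he may not.

\appendix

\section{Separability of the carrier}\label{app:sep}

\subsection{Phase averaging}

We write $\Pi[\psi]=\ket{\psi}\bra{\psi}$, and $T+x$ for the multiset obtained by adding $x$ to $T$. For any vectors $\xi_{T,x}$ that do not depend on the phases,
\begin{equation}\label{average}
\mathbb E_\omega\,\Pi\Big[\sum_{T,x}\omega_T\omega_x\xi_{T,x}\Big]
=\sum_M\Pi\Big[\sum_{T+x=M}\xi_{T,x}\Big].
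\end{equation}
Indeed, a cross term between multisets $M$ and $M'$ carries the factor $\prod_z\omega_z^{k_z}$, where $k_z\in\{0,\pm1,\pm2\}$ is the difference of the multiplicities of $z$. Its average is zero unless all $k_z$ vanish. If $M$ is a set $S$, the inner sum on the right contains the $K$ pairs $(S\setminus x,x)$. Otherwise it contains a single pair, with $x\in T$.

\subsection{First protocol}

Apply Eq.~(\ref{average}) to $\ket{\alpha_R}$. A set $S\subset R$ contributes the vector $\ket{\Gamma_{R\setminus S,S}}$. As $R$ and $S$ vary, each disjoint pair $(P,S)$ occurs once. Therefore
\begin{align}
\sum_R\mathbb E_\omega\Pi[\alpha_R]&=\hat G+\hat N_1,\label{dec1}\\
\hat N_1&=\sum_R\sum_{T\subset R}\sum_{x\in T}\Pi\big[\ket{R\setminus x}\ket{T}\ket{x}\big].\nonumber
\end{align}
For $\ket{\beta_P}$, a set $S$ disjoint from $P$ contributes $\ket{\Gamma_{P,S}}$, because $P\cup(S\setminus x)=(P\cup S)\setminus x$. Therefore
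\begin{align}
\sum_P\mathbb E_\omega\Pi[\beta_P]&=\hat G+\hat N_2,\label{dec2}\\
\hat N_2&=\sum_P\sum_{T\cap P=\emptyset}\sum_{x\in T}\Pi\big[\ket{P\cup T}\ket{T}\ket{x}\big].\nonumber
\end{align}
Adding $\hat N_2$ to Eq.~(\ref{dec1}) expresses $\hat G+\hat N_1+\hat N_2$ as a sum of product states across $B|AC$. Adding $\hat N_1$ to Eq.~(\ref{dec2}) does the same for $C|AB$.

For fixed $R$ and $T$ in Eq.~(\ref{alpha}), there are $m$ values of $x$ in $T$ and $u$ values outside it. For fixed $P$ and $T$ in Eq.~(\ref{beta}), the two numbers are $m$ and $d-(u-1)-m=v$. Hence
\begin{equation}\label{traces}
\Tr\hat N_1=\frac mu\Tr\hat G,\qquad\Tr\hat N_2=\frac mv\Tr\hat G .
\end{equation}
All vectors $\ket{\alpha_R}$ have the same norm. After Alice's gate, David's first branch is thus the normalized form of $\hat G+\hat N_1$, and his second branch is the normalized form of $\hat N_2$. By Eq.~(\ref{traces}), $w=\Tr\hat N_2/\Tr(\hat G+\hat N_1+\hat N_2)$, which proves Eq.~(\ref{rho}).

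\subsection{Second protocol}

By Eq.~(\ref{average}), the mixture of the vectors (\ref{alphaf}) is proportional to $\sum_{M,f}\Pi[\alpha_{f,M}]$, with
\begin{equation}\label{alphafM}
\ket{\alpha_{f,M}}=\sum_{T+x=M}\ket{x-f_m}\ket{T,f|_T}\ket{x,f(x)}.
\end{equation}
Likewise, the mixture of the vectors (\ref{betag}) is proportional to $\sum_{M,g}\Pi[\beta_{g,M}]$, with
\begin{equation}
\ket{\beta_{g,M}}=\sum_{T+x=M}\Big|-g_m-\sum_{z\in T}z\Big\rangle\ket{T,g|_T}\ket{x,g(x)}.
\end{equation}
Fix $M$ and set
\begin{equation}
g(t)=f(t)+\prod_{z\in M}(t-z),
\end{equation}
where elements are counted with multiplicity. This is a bijection from the polynomials of degree at most $m$ to the monic polynomials of degree $m+1$. The two polynomials agree on $M$, so the labels of $B$ and $C$ coincide. Comparing coefficients of $t^m$ gives $g_m=f_m-x-\sum_{z\in T}z$ whenever $T+x=M$, so the labels of $A$ coincide too. Thus $\ket{\beta_{g,M}}=\ket{\alpha_{f,M}}$, and the two mixtures are equal.

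The isometry (\ref{encoding}) applied to one half of $\sum_a\ket a\ket a$ produces the $AC$ factor of Eq.~(\ref{alphaf}). Any pure state of a reference and the input can be written as $\sum_a\hat L\ket a\otimes\ket a$ for some operator $\hat L$. It leads to the state $\hat L\hat\sigma_{ABC}\hat L^\dagger$, with $\hat L$ acting on $A$ only, and this state is again admissible. Mixed inputs follow by convexity.

\section{Performance of the protocols}\label{app:perf}

\subsection{First protocol}

The equality in Eq.~(\ref{ps}) follows from Eq.~(\ref{traces}). With $\ell=u+v=d-m+1$ we have $uv\geq(\ell^2-1)/4$, and so $1/u+1/v\leq4/(\ell-1)$. Hence
\begin{equation}
p\geq\frac{d-m}{d+3m}\geq1-\frac{4m}{d}.
\end{equation}
For $K=\lceil d/\log d\rceil$ we have $m<d/\log d$, and thus $(1-p)\log K\leq4$. Since success is heralded, $E_{\leftrightarrow}(d)\geq p\log K\geq\log d-\log\log d-4$.

\subsection{Second protocol}

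For $x\notin T$, Lagrange interpolation makes the map
\begin{equation}
\ket{T,f|_T}\ket{x,f(x)}\rightarrow\ket{T\cup\{x\}}\ket{f}\ket{x-f_m}
\end{equation}
a well-defined isometry, because the labels on either side determine those on the other. It sends the vector (\ref{alphafM}) with $M=S$ to $\ket S\ket f$ times the state (\ref{output2}), up to normalization. All pairs $(S,f)$ have the same weight, so $S'$ is uniformly distributed.

Let $H$ denote the von Neumann entropy, and let $I(A\rangle BC)=-H(A|BC)$. Bob's processing cannot increase the coherent information, and after it he knows which branch occurred. The successful branch contributes $\log K$, and the other at least $-\log q$. Hence
\begin{equation}
I(A\rangle BC)\geq\Big(1-\frac mq\Big)\log K-\frac mq\log q .
\end{equation}
For $q\geq4$ and $K=\lceil q/\log q\rceil$ this is at least $\log q-\log\log q-2$. By the hashing inequality \cite{Devetak05}, the coherent information is a distillation rate achievable with forward communication. Taking for $q$ the power of two with $\sqrt d/2<q\leq\sqrt d$ proves the lower bound in Eq.~(\ref{oneway}).

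To prove Eq.~(\ref{fidelity}), partition $\Fq$ into $D$ classes of equal size, and encode $\ket j$ as the uniform superposition of the elements of class $j$. For a maximally entangled input, $\hat L$ replaces $a$ by its class $j(a)$. This preserves the norm of the state (\ref{output2}), so the probabilities of Bob's outcomes are unchanged. Let $\pi_j$ be the fraction of $S'$ that lies in class $j$. For each $j$ with $\pi_j>0$, Bob maps the uniform superposition of these elements to $\ket j$. He obtains $\sum_j\sqrt{\pi_j}\ket j\ket j$, whose fidelity with the input is
\begin{equation}
\frac1D\Big(\sum_j\sqrt{\pi_j}\Big)^2\geq\frac{1}{D\sum_j\pi_j^2}.
\end{equation}
Here we used H\"older's inequality in the form $1=\sum_j\pi_j\leq(\sum_j\pi_j^{1/2})^{2/3}(\sum_j\pi_j^2)^{1/3}$. Two distinct random elements share a class with probability $(q/D-1)/(q-1)\leq1/D$, so $\mathbb E\sum_j\pi_j^2\leq1/K+1/D$. If his test fails, Bob outputs any state. Jensen's inequality then gives
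\begin{equation}
F\geq\frac{1-m/q}{1+D/K}\geq1-\frac{K-1}{q}-\frac DK ,
\end{equation}
and $K=\lceil\sqrt{qD}\rceil$ yields Eq.~(\ref{fidelity}).

\section{Upper bounds}\label{app:upper}

\subsection{Forward communication}

Separability across $B|AC$ allows us to extend the state to $\sum_ip_i\hat\rho^{\,i}_{AC}\otimes\hat\tau^{\,i}_B\otimes\hat\tau^{\,i}_{B'}$, in which $AB'$ has the same marginal as $AB$. Weak monotonicity of the entropy \cite{Lieb73} states that $H(A|BC)+H(A|B')\geq0$. Therefore $I(A\rangle BC)\leq H(A|B)$, and
\begin{align}
2I(A\rangle BC)&\leq H(A|B)-H(A|BC)\nonumber\\
&=H(C|B)-H(C|AB)\leq\log d .
\end{align}
The last step uses $H(C|AB)\geq0$, which follows from separability across $C|AB$ and concavity of the conditional entropy. This proves Eq.~(\ref{half}).

Now take $n$ copies of an admissible state, and let Alice apply any instrument and send its outcome to Bob. If the outcome is counted as a part of $B$, the new state is admissible with carrier dimension $d^n$. Its coherent information is at most $(n/2)\log d$, and Bob's decoding cannot raise it. Suppose that the output has fidelity $F$ with a maximally entangled state of rank $D$. The coherent information is convex, so it does not increase under twirling to an isotropic state. For that state it is at least $(2F-1)\log D-1$. Thus
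\begin{equation}
(2F-1)\log D\leq\frac n2\log d+1 ,
\end{equation}
and letting $n\rightarrow\infty$ and $F\rightarrow1$ gives $E_{\rightarrow}(d)\leq\frac12\log d$.

\subsection{Two-way communication}

The distillable entanglement is at most the relative entropy of entanglement $E_R$ \cite{Horodecki00}. The discord bound \cite{Streltsov12,Chuan12} states that
\begin{equation}
E_R^{A|BC}-E_R^{AC|B}\leq H(\hat\rho\,\|\,\mathcal D\hat\rho),
\end{equation}
where $H(\cdot\|\cdot)$ is the relative entropy and $\mathcal D$ dephases $C$ in any orthonormal basis. For an admissible state, $E_R^{AC|B}=0$ and $\hat\rho=\sum_ip_i\hat\rho^{\,i}_{AB}\otimes\ket{c_i}\bra{c_i}$. By joint convexity, the right-hand side is at most $\sum_ip_ih_i$, where $h_i$ is the Shannon entropy of measuring $\ket{c_i}$ in the chosen basis. In a Haar-random basis each outcome probability has the density $(d-1)(1-t)^{d-2}$, and $h_i$ has the well-known mean $\log e\sum_{k=2}^d1/k$ \cite{Wootters90}. Some basis does at least as well as the mean, which proves Eq.~(\ref{harmonic}).

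\section{Gaussian states}\label{app:gauss}

\subsection{Limits of Gaussian carriers}

We normalize covariance matrices $\gamma$ so that the vacuum has $\gamma=\openone$, and denote the symplectic matrix of system $X$ by $\Omega_X$. Define
\begin{equation}
Q(s_A,s_B,s_C)=\gamma+i(s_A\Omega_A\oplus s_B\Omega_B\oplus s_C\Omega_C).
\end{equation}
The set of points at which $Q\geq0$ is convex. By complex conjugation it is also symmetric under a change of all signs. It contains $(1,1,1)$ by the uncertainty relation. For an admissible state it contains $(1,-1,1)$ and $(1,1,-1)$, because the partial transposes with respect to $B$ and $C$ are positive \cite{Werner01}.

Let $\nu_k$ be the symplectic eigenvalues of $\gamma$ after partial transposition of $A$. By Williamson's theorem, $Q(-s,s,s)$ is congruent to a diagonal matrix with entries $\nu_k\pm s$. The average of $(1,1,1)$, $(-1,1,-1)$, and $(-1,-1,1)$ is $(-\frac13,\frac13,\frac13)$, so every $\nu_k\geq1/3$. Moreover, $Q(-1,1,1)$ is the sum of $Q(-1,1,-1)\geq0$ and $0\oplus0\oplus2i\Omega_C$, which has $n_C$ negative eigenvalues. Hence at most $n_C$ of the $\nu_k$ are smaller than one. The formula $E_N=\sum_k\max\{0,-\log\nu_k\}$ now gives Eq.~(\ref{ceiling}). Since $E_N$ bounds the distillable entanglement \cite{Vidal02}, the limit also holds for non-Gaussian distillation.

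The average of $(1,-1,1)$ and $(1,1,-1)$ is $(1,0,0)$. The inequality $Q(1,0,0)\geq0$ is necessary and sufficient for a Gaussian state to have a symmetric extension to two copies of $BC$ \cite{Lami19}. States with such an extension cannot be distilled by communication from Alice to Bob alone \cite{Nowakowski09}.

\subsection{Lossy channel}

We use correlated displacements of the kind introduced in Ref.~\cite{Mista09} and adapt Bob's beam splitter to the loss. Let $A$, $B$, and $C$ be single modes. Let $\gamma_1$ describe a two-mode squeezed vacuum of variance $\mu$ on $AC$ and a vacuum on $B$. Let $\gamma_2$ describe the same squeezed state with the opposite phase on $AB$ and a vacuum on $C$. In the position ($+$) and momentum ($-$) blocks, with unit vectors $e_A,e_B,e_C$,
\begin{align}
\gamma_1^\pm-\gamma_2^\pm&=b\,h_\pm^T+h_\pm b^T,\qquad b=e_B+e_C,\\
h_\pm&=\pm\sqrt{\mu^2-1}\,e_A+\tfrac12(\mu-1)(e_C-e_B).\nonumber
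\end{align}
For any $\lambda>0$ we may therefore define
\begin{align}
\gamma^\pm&=\gamma_1^\pm+\tfrac12(\lambda b-h_\pm/\lambda)(\lambda b-h_\pm/\lambda)^T\nonumber\\
&=\gamma_2^\pm+\tfrac12(\lambda b+h_\pm/\lambda)(\lambda b+h_\pm/\lambda)^T .
\end{align}
This state arises from either $\gamma_1$ or $\gamma_2$ by random local displacements, so it is admissible.

Let $\hat c'$ be the annihilation operator of the carrier after the channel, and $\hat b$ that of mode $B$. Bob keeps the mode $(\hat c'-\sqrt\eta\,\hat b)/\sqrt{1+\eta}$, in which the displacement along $b$ cancels. As $\lambda\rightarrow\infty$, the covariance matrix of this mode and $A$ tends to that of a two-mode squeezed vacuum sent through a pure-loss channel of transmissivity $\tau=\eta/(1+\eta)$. The reverse coherent information is an achievable distillation rate and is continuous in the covariance matrix. For the limiting state it tends to $-\log(1-\tau)=\log(1+\eta)$ as $\mu\rightarrow\infty$ \cite{Pirandola09,Pirandola17}. This completes the lower bound in Eq.~(\ref{loss}). The gap between the two sides of that equation is $\min\{-\log(1-\eta^2),-\log\eta\}\leq\log[(1+\sqrt5)/2]<0.7$.

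\end{document}
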